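\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[square]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\alloc}{\mathcal{A}}

\title{Linear and Constant Subsidies Beyond Additive Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ agents with arbitrary utilities over $m$ indivisible items, where every marginal value lies in $[-1,1]$. All items must be allocated, and money is used to remove envy exactly. The best published bound on the total amount of money is $O(n^{3/2}\sqrt{\log n})$, even when $n$ is a prime power. We prove bounds that are optimal up to constant factors.

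If $n$ is a prime power, there is an envy-free outcome in which all agents but one receive a constant subsidy, and the remaining payment has absolute value $O(n)$. Hence a total subsidy of $O(n)$ suffices for all monotone chores, and a total transfer of $O(n)$ suffices for all utilities. If $n-1$ is a prime power and the agents' shares are worth at least $3n+30$, a constant subsidy suffices for every agent, for any mixture of goods and chores. For every $n$, a total subsidy of $O(n)$ suffices for monotone goods and for monotone chores when $m\le n^{4/3}$.
\end{abstract}

\section{Introduction}

Heirs who divide an estate, or colleagues who share out duties, would like a division in which nobody prefers what someone else received. This requirement, \emph{envy-freeness}, often cannot be met with indivisible items. It can always be met if the agents also receive money, and the question is then how much money is needed. Following \citet{HalpernSh19}, we measure money in units of the largest marginal value of an item, and call this unit a dollar.

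For additive utilities the answer is known. One dollar per agent suffices for goods~\citep{BrustleDiNa20}, and \citet{LuMaSu26} showed that it also suffices for any mixture of goods and chores. The resulting total of $n-1$ dollars is tight.

Additivity excludes common preferences. Two errands in the same street cost little more than one, and a tool may be useless without its parts. Without additivity, the known guarantees are much weaker. For monotone goods, \citet{BrustleDiNa20} and \citet{KawaseMaSu25} obtained a total subsidy of $O(n^2)$. \citet{DupreFu25} proved a bound of $O(n^{3/2}\sqrt{\log n})$ for arbitrary utilities when $n$ is a prime power. \citet{DupreSu26} proved the same bound for every $n$ when utilities are all non-negative or all non-positive, and asked whether a linear bound holds for monotone utilities. \citet{LuMaSu26} asked whether a constant per agent suffices for submodular or XOS utilities. This paper addresses both questions:
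\begin{quote}\itshape
If marginal values lie in $[-1,1]$ but utilities are not additive, does a constant amount of money per agent, individually or on average, still eliminate envy?
\end{quote}

\subsection{Our Results}

Throughout, utilities are arbitrary set functions with marginal values in $[-1,1]$, every item is allocated, and envy-freeness is exact. Our first result concentrates the entire difficulty in the payment of a single agent.

\begin{theorem}\label{thm:linear}
Let $n$ be a prime power. Every instance has an envy-free outcome in which $n-1$ agents have payments in $[0,48]$ and the remaining agent has a payment in $[-2n,2n+48]$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item For monotone chores, all payments can be taken non-negative, so a total subsidy of $50n$ suffices.
\item For arbitrary utilities, there is an envy-free outcome with $\sum_i p_i=0$ and $\sum_i|p_i|\le100n$.
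\end{enumerate}
\end{theorem}

Our second result removes the exceptional agent when enough is at stake.

\begin{definition}[Large shares]\label{def:large}
Let $T\coloneqq3n+30$. An instance has \emph{large shares} if one of the following holds.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} In every partition of the items into $n$ bundles, every agent values some bundle at least $T$.
\item\label{L2} No agent has positive utility for the set of all items, and there is an agent who, in every partition into $n$ bundles, values some bundle at most $-T$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:constant}
Let $n-1$ be a prime power. Every instance with large shares has an envy-free outcome with $0\le p_i\le121$ for every agent~$i$.
\end{theorem}

Theorem~\ref{thm:constant} does not assume monotonicity. An item may be a good for one agent and a chore for another, or a good in one bundle and a chore in another. Submodular and XOS utilities are subadditive on disjoint sets, so they satisfy~\ref{L1} whenever every agent values the set of all items at least $nT$. For such instances, and these values of~$n$, the question of \citet{LuMaSu26} has a positive answer.

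Our third result places no arithmetic condition on $n$, and restricts the number of items instead.

\begin{theorem}\label{thm:anyn}
Let $n$ be arbitrary.
\begin{enumerate}[label=(\alph*)]
\item Suppose that all bundles have non-negative utility, as is the case for monotone goods. Let $b\coloneqq\lceil\sqrt m\rceil$ and suppose $n\ge4b$. In polynomial time one can compute an envy-free outcome with non-negative payments in which all but $2b$ agents receive at most $2$, and the total subsidy is at most $2n+4bm/n$.
\item For monotone chores, a total subsidy of $O(n+m/n^{0.475})$ suffices.
\end{enumerate}
In both cases a total subsidy of $O(n)$ suffices when $m\le n^{4/3}$.
\end{theorem}

The constant and linear bounds have the right order. Suppose that every agent values every item at $1$, or every agent values every item at $-1$. Payments must then exactly offset the differences in bundle sizes. For suitable residues of $m$ modulo $n$, this forces a subsidy of $1$ for some agent, a total subsidy of $n-1$, and a total transfer of $\lfloor n/2\rfloor$.

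We do not settle the two questions in full. In particular, for monotone goods with many items and small shares we obtain linear transfers but not linear subsidies. Section~\ref{sec:discussion} explains where our hypotheses are used.

\subsection{Technical Challenges and Overview}

The usual topological approach divides a continuous relaxation fairly and then rounds. Rounding leaves each agent with a little envy, but the subsidy must cover the envy accumulated along a whole path of agents. \citet{DupreFu25} and \citet{DupreSu26} control this accumulation by concentration, at a cost of about $\sqrt n$ per agent. We arrange for rounding to cause appreciable envy for at most two agents. There are three steps.

First, we change the relaxation. An item that is cut may go to at most one prescribed bundle, and is otherwise set aside. The possible roundings of different bundles are then disjoint, so each bundle can be rounded to suit the agent who receives it. A convex program and Hall's theorem give a rounding with no envy at all. The price is that $O(n)$ items are left over.

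Second, we put all leftover items into one bundle, the \emph{pile}. We have no control over who wants the pile. We therefore single out one agent in advance, the \emph{hub}, and require that she is nearly indifferent among all the other bundles. We raise the payment attached to the pile until someone is willing to take it. If that agent is not the hub, the hub takes the bundle she gives up. Only the hub is then envious, and only by a constant. This proves Theorem~\ref{thm:linear}.

Third, for Theorem~\ref{thm:constant} we must also control the pile's payment. Two roundings may produce piles that differ in $\Omega(n)$ items. With a second hub, however, one bundle remains unclaimed, and we can use this vacancy to pass between any two roundings while changing one bundle at a time. An intermediate-value argument then finds a pile whose payment is within a constant of the others.

Theorem~\ref{thm:anyn}(a) uses a separate argument, based on an ascending auction with one extra bundle.

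\subsection{Additional Related Work}

\paragraph{Subsidies and Transfers}
One dollar per agent is known to suffice for matroid rank utilities~\citep{GokoIgKa24} and, more generally, when all marginal values lie in $\{0,1\}$~\citep{BarmanKrNa22}. Payments that sum to zero were studied by \citet{NarayanSuVe21}. The survey of \citet{LiuLuSu24} covers further work.

\paragraph{Topological Methods}
Our starting point is the work of \citet{DupreFu25}, who apply the constrained necklace splitting of \citet{JojicPaZi21} to randomly rounded bundles, and of \citet{DupreSu26}, who equalize expected prices. For a prime-power number of agents, \citet{DupreIg26} combine approximate envy-freeness with the approximate equalization of one more valuation. Disregarding an item that lies under a knife goes back to \citet{BiloCaFl22}.

\paragraph{Other Ingredients}
Our strict form of Hall's condition is the one behind cake division with a secretive agent~\citep{Woodall80,AsadaFrPi18}. Trading a bundle for unallocated items is used by \citet{ChaudhuryKaMe21}. The payment adjustments in Section~\ref{sec:anyn} follow the auction of \citet{DemangeGaSo86}.

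\section{Preliminaries}

Write $[k]\coloneqq\{1,\dots,k\}$. There are agents $N=[n]$ and items $M=[m]$, with $n\ge2$ and $m\ge1$. A set function $f$ is \emph{$1$-Lipschitz} if $|f(S)-f(S')|\le|S\triangle S'|$ for all $S,S'\subseteq M$. Each agent~$i$ has a $1$-Lipschitz utility function $u_i\colon2^M\to\R$ with $u_i(\emptyset)=0$. We speak of \emph{monotone goods} if all $u_i$ are non-decreasing, and of \emph{monotone chores} if all are non-increasing. Algorithms access the utilities through value queries with rational answers.

An \emph{allocation} $\alloc=(A_1,\dots,A_n)$ is a partition of $M$ into possibly empty bundles. An \emph{outcome} is an allocation together with payments $\mathbf p\in\R^n$ to the agents. Non-negative payments are \emph{subsidies}. If the payments sum to zero, $\sum_i|p_i|$ is the \emph{total transfer}. The \emph{envy} of agent~$i$ is
\[
\max_{j\in N}\bigl(u_i(A_j)+p_j\bigr)-\bigl(u_i(A_i)+p_i\bigr)\ \ge\ 0.
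\]
The \emph{total envy} is the sum of these quantities, and the outcome is \emph{envy-free} if it is zero. Adding the same constant to all payments changes nobody's envy.

\subsection{The Envy Graph}

Suppose that $n$ objects are assigned to the agents by a bijection $\sigma$, and that agent~$i$ values object~$j$ at $w_{ij}\in\R$. The \emph{envy graph} has an edge of weight $w_{i\sigma(i')}-w_{i\sigma(i)}$ from each agent~$i$ to each other agent~$i'$. The following result depends only on the matrix $(w_{ij})$.

\begin{theorem}[\citealp{HalpernSh19}]\label{thm:HS}
If $\sigma$ maximizes $\sum_iw_{i\sigma(i)}$, the envy graph has no cycle of positive weight. Paying each agent the maximum weight of a simple path that starts at her, possibly of length zero, eliminates all envy.
\end{theorem}

Under these payments, each agent on a maximum-weight path is indifferent between her own position and the next one, and the last agent is paid zero.

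\begin{lemma}\label{lem:repair}
An outcome with total envy at most $D$ can be made envy-free by reassigning the bundles and increasing the payment attached to each bundle by an amount in $[0,D]$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:HS} with the bundle--payment pairs as objects. The total envy of an assignment is $\sum_i\max_jw_{ij}$ minus its weight, so a maximum-weight assignment has total envy at most~$D$. An edge leaving agent~$i$ weighs at most her envy. Hence every simple path weighs at most~$D$.
\end{proof}

\subsection{Levels and Tight Bundles}

Let $R\subseteq N$ be non-empty and let $\lambda\in\R^R$. We think of the \emph{level} $\lambda_i$ as the utility, including money, promised to agent~$i$. Define
\[
\pi_\lambda(S)\coloneqq\min_{i\in R}\bigl(\lambda_i-u_i(S)\bigr).
\]
This is the largest payment that can accompany $S$ without any agent of $R$ valuing the pair above her level. The function $\pi_\lambda$ is $1$-Lipschitz. The \emph{slack} of $i\in R$ on $S$ is $\lambda_i-u_i(S)-\pi_\lambda(S)\ge0$, and $i$ is \emph{tight} for $S$ if her slack is zero.

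\subsection{Topological Tools}

The \emph{chessboard complex} $\Delta_{a,a'}$ has vertex set $[a]\times[a']$. Its faces are the sets of vertices with distinct rows and distinct columns.

\begin{theorem}[\citealp{BjornerLoVr94}]\label{thm:chess}
If $a'\ge2a-1$, then $\Delta_{a,a'}$ is $(a-2)$-connected.
\end{theorem}

Part~(a) of the next lemma is a standard form of the theorem of \citet{Volovikov96}. Part~(b) is a one-parameter version. Appendix~\ref{app:topology} proves both by the usual Euler class argument.

\begin{lemma}\label{lem:BU}
Let $G=(\mathbb Z/q)^e$ with $q$ prime. Let $W$ be a real representation of $G$ of dimension $d\ge1$ with no non-zero fixed vector, and let $X$ be a finite $(d-1)$-connected simplicial $G$-complex.
\begin{enumerate}[label=(\alph*)]
\item Every continuous equivariant map $X\to W$ has a zero.
\item Let $\Phi\colon X\times[0,m]\to W$ be continuous and equivariant, and let $\psi\colon X\times[0,m]\to\R$ be continuous and invariant, where $G$ acts trivially on $[0,m]$. Suppose that $\psi\le0$ at all zeros of $\Phi$ in $X\times\{0\}$, and $\psi\ge0$ at all zeros of $\Phi$ in $X\times\{m\}$. Then $\Phi$ and $\psi$ have a common zero.
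\end{enumerate}
\end{lemma}

\section{Structural Properties of Disjoint Lotteries}\label{sec:lotteries}

Fix a prime power $r=q^e$, an integer $s\ge1$, and a set $R$ of \emph{regular agents} with $1\le k\coloneqq|R|\le r-1$. We form $r$ bundles, held in \emph{slots} indexed by the group $G=(\mathbb Z/q)^e$. The parameter $s$ is the number of set functions that we will equalize across the slots.

\subsection{Cutting the Line}

Let $d\coloneqq s(r-1)$. Let $X$ be the chessboard complex with rows $[d+1]$ and columns $G\times[2s]$. The group $G$ acts on $X$ by translating the first coordinate of the columns. Since $2sr\ge2d+1$, Theorem~\ref{thm:chess} shows that $X$ is $(d-1)$-connected.

Identify item $g$ with the interval $[g-1,g]$. A \emph{configuration} is a pair $(x,y)\in X\times[0,m]$. The point $x$ gives weights $x_1,\dots,x_{d+1}$ to the rows, summing to one, and gives distinct columns to the rows of positive weight. Cut $[0,y]$ into consecutive intervals of lengths $yx_1,\dots,yx_{d+1}$. If row $t$ has a column in $\{j\}\times[2s]$, give the $t$th interval to slot~$j$. Each slot receives at most $2s$ intervals.

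Let $o_{gj}\in[0,1]$ be the length of the part of item $g$ that is given to slot~$j$. Intervals of length zero contribute nothing, so $o_{gj}$ is continuous in $(x,y)$. The random bundle $B_j$ contains each item $g$ independently with probability
\[
\max\{0,\ 2o_{gj}-1\}.
\]
An \emph{option} of slot $j$ is a set $S$ with $\Pr[B_j=S]>0$.

\begin{observation}\label{obs:options}
Every configuration has the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Options of different slots are disjoint.
\item\label{P2} Two options of the same slot differ in at most $4s$ items. Hence $|f(S)-\E f(B_j)|\le4s$ for every option $S$ of slot $j$ and every $1$-Lipschitz $f$.
\item\label{P3} If $y=m$, any choice of one option per slot covers all but at most $s(r-1)$ items.
\end{enumerate}
\end{observation}

\begin{proof}
An item can appear in slot $j$ only if $o_{gj}>1/2$, which holds for at most one slot. If its membership in $B_j$ is uncertain, its interior contains one of the at most $4s$ endpoints of the intervals of slot~$j$. Finally, if $y=m$, an item whose interior contains none of the $d$ cuts lies in a single interval, and belongs to every option of the corresponding slot.
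\end{proof}

\subsection{Balanced Levels}

We next attach levels to each configuration. Let $\varepsilon\coloneqq1/(9k^3rm)$, and for $\lambda\in\R^R$ define
\begin{equation}\label{eq:L}
L(\lambda)\coloneqq\frac rk\sum_{i\in R}\lambda_i-\sum_{j\in G}\E\,\pi_\lambda(B_j)+\varepsilon\|\lambda\|_2^2 .
\end{equation}
Without the last term, this is the dual objective of the transportation problem that divides the $r$ lotteries equally among the $k$ regular agents. The last term makes the minimizer unique.

\begin{lemma}\label{lem:hall}
The function $L$ has a unique minimizer $\lambda=\lambda(x,y)$, which is continuous in $(x,y)$ and invariant under $G$. At these levels, for every non-empty $U\subseteq R$, at least $|U|+1$ slots have an option for which some agent of $U$ is tight.
\end{lemma}

\begin{proof}
Each $\pi_\lambda(S)$ is concave in $\lambda$, so $L$ is strictly convex. Since $|u_i(S)|\le m$, we have $\pi_\lambda(S)\le\frac1k\sum_i\lambda_i+m$. Thus $L(\lambda)\ge-rm+\varepsilon\|\lambda\|_2^2$, while $L(0)\le rm$. So a unique minimizer exists, and it satisfies
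\begin{equation}\label{eq:norm}
\varepsilon\|\lambda\|_2^2\le2rm .
\end{equation}
The minimizer is continuous because it is unique and uniformly bounded, and $L$ is jointly continuous in $\lambda$ and $(x,y)$. It is invariant because $G$ only permutes the lotteries in~\eqref{eq:L}.

Now lower the levels of all agents in $U$ at unit speed. Initially, $\pi_\lambda(S)$ falls at unit speed if some agent of $U$ is tight for $S$, and is constant otherwise. The one-sided derivative of $L$ at its minimizer is non-negative, so
\[
\sum_{j\in G}\Pr[\text{some agent of $U$ is tight for }B_j]\ \ge\ \frac rk|U|+2\varepsilon\sum_{i\in U}\lambda_i .
\]
Since $r\ge k+1$, the first term on the right is at least $|U|+1/k$. By~\eqref{eq:norm} and the Cauchy--Schwarz inequality, the second has absolute value at most $2\sqrt{2krm\varepsilon}<1/k$. The sum on the left therefore exceeds $|U|$, and more than $|U|$ of its terms are positive.
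\end{proof}

From now on we write $\pi$ for $\pi_{\lambda(x,y)}$. By Hall's theorem, at every configuration the regular agents can be given distinct slots, each with an option for which she is tight. By~\ref{P1}, these options do not conflict.

\paragraph{Equalization}
Let $f_1\coloneqq\pi$, and let $f_2,\dots,f_s$ be fixed $1$-Lipschitz set functions. Define $\Phi(x,y)$ by
\[
\Phi_{t,j}(x,y)\coloneqq\E f_t(B_j)-\frac1r\sum_{j'\in G}\E f_t(B_{j'})\qquad(t\in[s],\ j\in G).
\]
The map $\Phi$ takes values in the direct sum $W$ of $s$ copies of $\{z\in\R^G:\sum_jz_j=0\}$. This representation has dimension $d$ and no non-zero fixed vector. By Lemma~\ref{lem:hall}, $\Phi$ is continuous and equivariant, so Lemma~\ref{lem:BU} applies to it. We call a configuration \emph{equalized} if $\Phi(x,y)=0$.

\section{Proofs of the Main Results}

\subsection{One Hub: A Linear Total}\label{sec:onehub}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
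Choose any agent $h$ as the hub. Apply Section~\ref{sec:lotteries} with
\[
r=n,\qquad R=N\setminus\{h\},\qquad s=2,\qquad f_2=u_h .
\]
By Lemma~\ref{lem:BU}(a), there is an equalized configuration with $y=m$. Let $c$ and $w$ be the common values of $\E\pi(B_j)$ and $\E u_h(B_j)$. By~\ref{P2}, every option $S$ of every slot satisfies
\begin{equation}\label{eq:close8}
|\pi(S)-c|\le8,\qquad|u_h(S)-w|\le8 .
\end{equation}

\noindent\textbf{Rounding.}
By Lemma~\ref{lem:hall} and Hall's theorem, there are an injection $\sigma\colon R\to G$ and options $(S_j)_{j\in G}$ such that each $i\in R$ is tight for $S_{\sigma(i)}$. Let $\varphi$ be the unused slot. The pile is
\[
F\coloneqq M\setminus\bigcup_{i\in R}S_{\sigma(i)} .
\]
By~\ref{P1}, the sets $S_{\sigma(i)}$ and $F$ partition $M$ into $n$ bundles, and $S_\varphi\subseteq F$. By~\ref{P3}, $|F\setminus S_\varphi|\le2(n-1)$.

Give the hub the level $\lambda_h\coloneqq w+c+16$. By~\eqref{eq:close8}, every option $S$ satisfies
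\begin{equation}\label{eq:hub8}
\lambda_h-32\le u_h(S)+\pi(S)\le\lambda_h .
\end{equation}
Let $\pi^+(S)\coloneqq\min_{i\in N}(\lambda_i-u_i(S))$, where the minimum now includes the hub. Attach the payment $\pi(S_{\sigma(i)})$ to each $S_{\sigma(i)}$, and the payment $\pi^+(F)$ to the pile. No agent values any of these $n$ bundle--payment pairs above her level.

\medskip\noindent\textbf{Assigning the pile.}
Let agent $i^*$ attain the minimum in $\pi^+(F)$, and give her the pile. Each regular agent $i\ne i^*$ takes $S_{\sigma(i)}$. If $i^*\ne h$, the hub takes $S_{\sigma(i^*)}$. Every regular agent reaches her level exactly, and so has no envy. By~\eqref{eq:hub8}, the hub has envy at most $32$.

\medskip\noindent\textbf{Payments.}
By~\eqref{eq:hub8}, $\pi^+(S_\varphi)=\pi(S_\varphi)$. Since $\pi^+$ is $1$-Lipschitz,
\begin{equation}\label{eq:pile}
|\pi^+(F)-\pi(S_\varphi)|\le|F\setminus S_\varphi| .
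\end{equation}
Subtract $c-8$ from all payments. The pile's payment now lies in $[-2n,2n+16]$, and all others lie in $[0,16]$. Lemma~\ref{lem:repair}, with $D=32$, gives the first claim.

For monotone chores, $\pi^+$ is non-decreasing, so $\pi^+(F)\ge\pi(S_\varphi)\ge c-8$. All final payments are then non-negative, and their sum is at most $48n+2n$. This proves~(a). In general $\sum_i|p_i|\le50n$. Subtracting the average payment from every payment at most doubles this sum, which proves~(b).
\end{proof}

\subsection{Two Hubs: A Constant for Every Agent}

We now prove Theorem~\ref{thm:constant}. Here $n\ge3$. Choose a set $H=\{h_1,h_2\}$ of two hubs. In case~\ref{L2}, let $h_1$ be the agent specified there. Apply Section~\ref{sec:lotteries} with
\[
r=n-1,\qquad R=N\setminus H,\qquad s=3,\qquad f_2=u_{h_1},\qquad f_3=u_{h_2}.
\]
There is again one more slot than there are regular agents. This time the pile is a separate $n$th bundle. It contains the items to the right of $y$ and the leftover items.

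At every configuration, define
\[
c\coloneqq\frac1r\sum_j\E\pi(B_j),\qquad w_h\coloneqq\frac1r\sum_j\E u_h(B_j),\qquad\lambda_h\coloneqq w_h+c+24\quad(h\in H),
\]
and let $\pi^+(S)\coloneqq\min_{i\in N}(\lambda_i-u_i(S))$. These quantities are continuous and invariant. At an equalized configuration, \ref{P2} gives, for every option $S$ and hub $h$,
\begin{equation}\label{eq:close12}
|\pi(S)-c|\le12,\qquad|u_h(S)-w_h|\le12,\qquad\lambda_h-48\le u_h(S)+\pi(S)\le\lambda_h .
\end{equation}

\subsubsection{Moving Between Roundings}

\begin{definition}[Rounding]
A \emph{rounding} of a configuration is a pair $\omega=(\sigma,(S_j)_{j\in G})$, where $\sigma\colon R\to G$ is injective, each $S_j$ is an option of slot $j$, and each $i\in R$ has slack less than $1/n$ on $S_{\sigma(i)}$. Its \emph{pile} and \emph{imbalance} are
\[
F(\omega)\coloneqq M\setminus\bigcup_{j\in G}S_j,\qquad\beta(\omega)\coloneqq\pi^+(F(\omega))-c .
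\]
\end{definition}

Roundings exist by Lemma~\ref{lem:hall}. We allow a small slack so that we can later average over roundings continuously. Our goal is an equalized configuration with a rounding of bounded imbalance.

\begin{lemma}\label{lem:connected}
Any two roundings of a configuration are joined by a sequence of roundings in which consecutive imbalances differ by at most $12$.
\end{lemma}

\begin{proof}
Call $i\in R$ \emph{adjacent} to slot $j$ if she has slack less than $1/n$ on some option of~$j$. We use two kinds of step. The first changes the option of one slot and keeps $\sigma$. The second moves an agent into the unused slot, to which she must be adjacent, and gives that slot an option on which her slack is less than $1/n$. Her former slot keeps its option and becomes unused. Each step changes at most one option. By~\ref{P2}, it changes the pile by at most $12$ items, and hence the imbalance by at most $12$.

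It suffices to transform one matching $\sigma$ into another matching $\tau$ by steps of the second kind, since the options can then be changed one at a time. The symmetric difference of the matchings consists of alternating cycles and at most one alternating path. The path starts at the slot unused by $\sigma$, so its agents can move to their $\tau$-slots in order.

Now consider an alternating cycle $C$, and let $j_0$ be the currently unused slot. By Lemma~\ref{lem:hall} and Hall's theorem, every slot is left unused by some matching of $R$. Comparing such a matching with the current one gives an alternating path from $j_0$ to a slot of $C$. Stop this path at its first slot on $C$, and write it as
\[
j_0,\ i_1,\ j_1,\ \dots,\ i_t,\ j_t,
\]
where $i_a$ holds $j_a$ and is adjacent to $j_{a-1}$. Only $i_t$ and $j_t$ lie on $C$.

Move $i_a$ to $j_{a-1}$ for $a=1,\dots,t$, which frees $j_t$. The other agents of $C$ can now move one by one to their $\tau$-slots, after which $\tau(i_t)$ is unused. Move $i_t$ there. Finally, return $i_{t-1},\dots,i_1$ to their previous slots. This switches $C$ and changes nothing else in the matching. Repeat for every cycle.
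\end{proof}

\subsubsection{Balancing the Pile}

The assumption of large shares enters only through the next lemma.

\begin{lemma}\label{lem:boundary}
Let $\omega$ be a rounding of an equalized configuration $(x,y)$. Under~\ref{L1}, $\beta(\omega)\le0$ if $y=0$, and $\beta(\omega)\ge0$ if $y=m$. Under~\ref{L2}, the reverse inequalities hold.
\end{lemma}

\begin{proof}
Suppose $y=0$. All options are empty and the pile is $M$. By Lemma~\ref{lem:hall}, every regular agent is tight for $\emptyset$, so her level is $\pi(\emptyset)=c$. The hubs have level $c+24$. Under~\ref{L1}, the partition $(M,\emptyset,\dots,\emptyset)$ shows that $u_i(M)\ge T$ for all $i$. Considering any regular agent gives $\beta(\omega)\le-T$. Under~\ref{L2}, all $u_i(M)$ are non-positive, so $\beta(\omega)\ge0$.

Suppose $y=m$, and let $F=F(\omega)$. The options $S_j$ and $F$ partition $M$ into $n$ bundles. By~\ref{P3}, $|u_i(F)|\le3(n-2)<T$ for all $i$. So the bundles provided by Definition~\ref{def:large} are among the $S_j$.

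Under~\ref{L1}, each agent $i$ has a slot $j$ with $u_i(S_j)\ge T$. By the definition of $\pi$ for regular agents, and by~\eqref{eq:close12} for hubs,
\[
\lambda_i\ge u_i(S_j)+\pi(S_j)\ge T+c-12 .
\]
Hence $\beta(\omega)\ge T-12-3(n-2)\ge0$.

Under~\ref{L2}, some $S_j$ has $u_{h_1}(S_j)\le-T$, so $w_{h_1}\le-T+12$. Therefore
\[
\beta(\omega)\le\lambda_{h_1}-u_{h_1}(F)-c\le-T+36+3(n-2)=0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:balanced}
Some equalized configuration has a rounding $\omega$ with $|\beta(\omega)|\le6$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the finite set of all pairs $\omega=(\sigma,(S_j)_{j\in G})$ with $\sigma\colon R\to G$ injective and $S_j\subseteq M$ arbitrary. The formula for $\beta(\omega)$ makes sense for every $\omega\in\Omega$. Define the weight
\[
\rho(\omega)\coloneqq\prod_{j\in G}\Pr[B_j=S_j]\ \prod_{i\in R}\max\Bigl\{0,\ \frac1n-\bigl(\lambda_i-u_i(S_{\sigma(i)})-\pi(S_{\sigma(i)})\bigr)\Bigr\}.
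\]
For fixed $\omega$, both $\rho(\omega)$ and $\beta(\omega)$ are continuous in $(x,y)$. The weight is positive exactly when $\omega$ is a rounding. Since roundings always exist,
\[
\psi(x,y)\coloneqq\frac{\sum_{\omega\in\Omega}\rho(\omega)\beta(\omega)}{\sum_{\omega\in\Omega}\rho(\omega)}
\]
is well defined and continuous. It is invariant, because translating the slots permutes the terms of both sums.

By Lemma~\ref{lem:boundary}, either $\psi$ or $-\psi$ satisfies the hypothesis of Lemma~\ref{lem:BU}(b). So there is an equalized configuration with $\psi=0$. It has a rounding with non-positive imbalance and a rounding with non-negative imbalance. The sequence given by Lemma~\ref{lem:connected} between these two contains a rounding with $|\beta|\le6$.
\end{proof}

\subsubsection{Completing the Allocation}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Take the configuration and rounding from Lemma~\ref{lem:balanced}, and let $F$ be the pile. The $n-1$ options $S_j$ and $F$ partition $M$. Attach the payment $\pi(S_j)$ to each $S_j$, and $\pi^+(F)$ to $F$. By~\eqref{eq:close12} and Lemma~\ref{lem:balanced}, all these payments lie in $[c-12,c+12]$. No agent values any bundle--payment pair above her level.

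Give the pile to an agent $i^*$ who attains the minimum in $\pi^+(F)$. Each regular agent $i\ne i^*$ takes $S_{\sigma(i)}$. If $i^*$ is a hub, the other hub takes the option of the unused slot. Otherwise, one hub takes that option and the other takes $S_{\sigma(i^*)}$.

Agent $i^*$ has no envy. Every other regular agent has envy less than $1/n$, and by~\eqref{eq:close12} each hub has envy at most $48$. The total envy is at most $97$. Subtract $c-12$ from all payments, so that they lie in $[0,24]$. Lemma~\ref{lem:repair} now gives an envy-free outcome with payments in $[0,121]$.
\end{proof}

\section{Any Number of Agents}\label{sec:anyn}

This section proves Theorem~\ref{thm:anyn}. Its last sentence follows from parts~(a) and~(b): if $m\le n^{4/3}$, the condition $n\ge4b$ fails only for bounded $n$ and $m$, where Theorem~\ref{thm:HS} already gives bounded subsidies.

\subsection{Goods}

We first distribute the items over $n+1$ slots, keeping $b$ of the slots empty. We then break up the unused bundle and spread its items over the empty slots.

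\begin{proof}[Proof of Theorem~\ref{thm:anyn}(a)]
Take $n+1$ slots, and call $b$ of them \emph{spare}. Any other slot is \emph{full} if it has $b$ items, and \emph{open} if it has fewer. At most $m/b\le b$ slots are ever full, so an open slot always exists. We maintain bundles $S_j$, payments $p_j\ge0$, and an assignment of the agents to distinct slots, subject to two invariants.
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} Each agent $i$ holds a slot that maximizes $u_i(S_j)+p_j$ over all $n+1$ slots.
\item\label{I2} Spare slots are empty, no slot has more than $b$ items, and open slots have payment at most~$1$.
\end{enumerate}
Initially all bundles are empty and all payments are zero.

\medskip\noindent\textbf{Adding an item.}
Draw an arc from each held slot to every slot that its holder likes equally well, payments included. Let $K$ be the set of slots from which the unused slot can be reached, including that slot itself. Raise all payments in $K$ uniformly until some open slot in $K$ has payment $1$, enlarging $K$ whenever a new arc enters it. This preserves both invariants. While $K$ does not contain all slots, a finite increase creates a new entering arc. Arcs inside $K$ are preserved, so $K$ only grows, and the process stops after at most $n$ enlargements.

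Let $j\in K$ be an open slot with $p_j=1$. Move the agents along a path from $j$ to the unused slot, so that $j$ becomes unused. Add the next item to $S_j$ and set $p_j=0$. The utility of the bundle rises by at most one for every agent, so both invariants hold again.

\medskip\noindent\textbf{The end of the auction.}
After the last item is added, the unused slot is the one that received it. Thus every spare slot is held, and by~\ref{I1} all spare slots have the same payment $P$. Since utilities are non-negative, \ref{I1} applied to the holder of a spare slot gives $p_j\le P$ for all~$j$. At least $n-2b\ge n/2$ open slots are held, so one of them has at most $2m/n$ items. Its holder does not prefer a spare slot, and hence
\begin{equation}\label{eq:P}
P\le1+2m/n .
\end{equation}
Let $\lambda_i\ge P$ be the current utility of agent~$i$, including her payment.

\medskip\noindent\textbf{Removing the extra slot.}
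Delete the unused slot and put its at most $b$ items into distinct spare slots. Lower the payment of every spare slot to $P-1$. No agent $i$ values any of the resulting $n$ bundle--payment pairs above $\lambda_i$. Apply Theorem~\ref{thm:HS} to these pairs, and let $z_j\ge0$ be the additional payment attached to slot~$j$. We claim that $z_j\le1$ for every~$j$.

For $\theta\ge0$, let $J_\theta\coloneqq\{j:z_j>\theta\}$. We first note:
\begin{quote}
$(*)$ If every agent $i$ who held a slot of $J_\theta$ at the end of the auction now has utility greater than $\lambda_i+\theta$, then $J_\theta$ is empty.
\end{quote}
Indeed, a slot outside $J_\theta$ is worth at most $\lambda_i+\theta$ to agent $i$. So these agents hold exactly the slots of $J_\theta$, and strictly prefer them to all outside slots. But by the remark after Theorem~\ref{thm:HS}, a chain of indifferences leads from each slot to a slot with $z_j=0$. This proves~$(*)$.

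Suppose that some spare slot has $z_j>1$. Bundles in spare slots have utilities in $[0,1]$, so envy-freeness forces every spare slot into $J_0$. A former holder $i$ of a spare slot values slot $j$ above $P=\lambda_i$. A former holder of any other slot in $J_0$ values that slot above her $\lambda_i$. This contradicts~$(*)$ with $\theta=0$. Thus $J_1$ contains no spare slot. Every former holder $i$ of a slot in $J_1$ therefore values it above $\lambda_i+1$, and $(*)$ shows that $J_1$ is empty. The claim follows.

\medskip\noindent\textbf{Payments.}
Spare slots now have payments in $[P-1,P]$, and every other slot $j$ has a payment in $[p_j,p_j+1]$. If $P<1$, adding $1-P$ to all payments puts them in $[0,2]$. If $P\ge1$, all payments are non-negative and those of open slots are at most $2$. By~\eqref{eq:P}, the remaining at most $2b$ payments are at most $2+2m/n$. The total is at most $2n+4bm/n$.

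\medskip\noindent\textbf{Polynomial-time computation.}
Each item requires $O(n)$ payment increases and $n$ new value queries. All payments are bounded by $m+1$ and are integer combinations of $1$ and the queried values, so their bit length is polynomial. The last step requires one maximum-weight matching and one longest-path computation in a graph without positive cycles.
\end{proof}

\subsection{Chores}

For chores we can use more slots than agents and add the surplus bundles to the pile.

\begin{proof}[Proof of Theorem~\ref{thm:anyn}(b)]
By the theorem of \citet{BakerHaPi01}, there is a prime $r\ge n$ with $r-n=O(n^{0.525})$. Follow Section~\ref{sec:onehub} with this $r$, with $R=N\setminus\{h\}$, and with $s=3$, $f_2=u_h$ and $f_3(S)=|S|$. The bound $8$ in~\eqref{eq:close8} becomes $12$. With $\lambda_h\coloneqq w+c+24$, the hub's envy is at most $48$.

Define the pile by the same formula, and let $\varphi$ be any one of the $r-n+1$ unused slots. The expected bundle sizes are equal and sum to at most $m$, so every option has at most $m/r+12$ items. By~\ref{P3},
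\[
|F\setminus S_\varphi|\le(r-n)(m/r+12)+3(r-1)=O(n+m/n^{0.475}).
\]
Inequality~\eqref{eq:pile} still holds, and monotonicity still gives $\pi^+(F)\ge\pi(S_\varphi)$. Subtract $c-12$ from all payments and apply Lemma~\ref{lem:repair}. All payments are non-negative. The pile's payment is at most $72+|F\setminus S_\varphi|$, and every other payment is at most $72$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that, in several broad regimes, the money needed to eliminate envy under arbitrary utilities has the same order as under additive utilities. The main step was to round without creating envy for the regular agents, and to absorb the consequences with one pile and at most two nearly indifferent agents.

Three questions remain. The first is whether the prime-power conditions can be removed. We use them only to equalize the payments and the hubs' utilities at the same time.

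The second concerns goods with small shares. Leftover chores make the pile worse, which requires compensating one agent. Leftover goods may make it better than every other bundle, which requires charging one agent or compensating all the others. Large shares let us leave room in the pile, and with few items we can use the auction of Section~\ref{sec:anyn}. Between these regimes we do not know whether a linear total subsidy suffices for monotone goods.

The third is computational. Theorems~\ref{thm:linear} and~\ref{thm:constant} are existence results. Can outcomes with these guarantees be found with polynomially many value queries?

\appendix

\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:BU}}\label{app:topology}

We use Borel equivariant cohomology $H_G^*$ with coefficients in $\mathbb F_q$, and three standard facts \citep[see][]{Dieck87,Volovikov96}.
\begin{enumerate}[label=(\roman*)]
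\item Since $G$ is elementary abelian and $W$ has no non-zero fixed vector, the Euler class of $W$ in $H^d(BG)$ is non-zero. (For odd $q$, the action preserves orientation, so the class is defined.)
\item If a $G$-complex $Y$ is $(d-1)$-connected, the natural map $H^d(BG)\to H^d_G(Y)$ is injective.
\item If a $G$-space has a continuous equivariant map to $W\setminus\{0\}$, the Euler class pulls back to zero on that space.
\end{enumerate}
Part~(a) follows by applying these facts to $X$.

For part~(b), let $Y\coloneqq X\times[0,m]$, and let $\xi\in H^d_G(Y)$ be the pullback of the Euler class. By~(i) and~(ii), $\xi\ne0$. Suppose that $\Phi$ and $\psi$ have no common zero. Then the zero set of $\Phi$ is the disjoint union of two closed invariant sets $Z_+$ and $Z_-$, on which $\psi$ is positive and negative respectively.

The open sets $U_\pm\coloneqq Y\setminus Z_\pm$ cover $Y$, and $\Phi$ has no zero on their intersection. By~(iii), $\xi$ restricts to zero on $U_+\cap U_-$, so it comes from $H^d_G(Y,U_+\cap U_-)$. The relative Mayer--Vietoris sequence gives
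\[
H^d_G(Y,U_+\cap U_-)\cong H^d_G(Y,U_+)\oplus H^d_G(Y,U_-).
\]
Hence $\xi=\xi_++\xi_-$, where $\xi_\pm\in H^d_G(Y)$ restricts to zero on $U_\pm$.

By hypothesis, $X\times\{0\}\subseteq U_+$ and $X\times\{m\}\subseteq U_-$. Both ends are equivariant deformation retracts of $Y$, so restriction to either end is injective. Thus $\xi_+=\xi_-=0$, which contradicts $\xi\ne0$. \qed

\end{document}
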